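\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[lined,algoruled,noend,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\tO}{\tilde{O}}
\newcommand{\hO}{\hat{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\isolate}{\mathtt{isolate}}
\newcommand{\cutedge}{\mathtt{last\_cutedge}}
\newcommand{\member}{\mathtt{last\_member}}
\newcommand{\mass}{\mathtt{mass}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Vertex Updates in $m^{2/3+o(1)}$ Worst-Case Time --\\ Connectivity and Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the dynamic subgraph model, the vertices of an undirected graph of size $m$ are switched on and off, and queries concern the subgraph induced by the vertices that are on. Since 2008 it has been known that connectivity in this model admits $\tO(m^{2/3})$ \emph{amortized} update time, and this exponent is conditionally optimal for combinatorial algorithms. The best \emph{worst-case} bounds were $\tO(m^{4/5})$ deterministically and $\tO(m^{3/4})$ with randomization. We close this gap. Our data structure is deterministic, has worst-case update time $\hO(m^{2/3})$ and query time $\tO(m^{1/3})$, and uses $\hO(m)$ space.\footnote{The notation $\tO$ suppresses factors $\log^{O(1)}m$, and $\hO$ suppresses factors $m^{o(1)}$.}

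We then obtain the same update time for a depth-first search (DFS) forest. Under edge updates and vertex switches, we maintain an implicit DFS forest that answers parent, depth and ancestor queries. Every operation takes $\hO(m^{2/3})$ worst-case time, and the answers are correct with high probability against an adaptive adversary. Earlier fully dynamic DFS algorithms store the forest explicitly and spend $\tO(\sqrt{mn})$ time per update on graphs with $n$ vertices. On sparse graphs this is no better than recomputation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Connectivity under edge updates can be maintained in subpolynomial worst-case time~\cite{CGLNPS,KKM}. Vertex updates are harder, because a single vertex may carry a constant fraction of all edges. They are usually studied in the \emph{dynamic subgraph model} of Frigioni and Italiano~\cite{FI}. Here every vertex is either \emph{on} or \emph{off}, an update switches one vertex, and queries refer to the subgraph induced by the vertices that are on. We also allow an update to insert or delete an edge or an isolated vertex.

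We write $n$ for the number of vertices and $m$ for the size of the graph, that is, the total number of its vertices and edges, whether on or off. Chan, P\u{a}tra\c{s}cu and Roditty~\cite{CPR} solved subgraph connectivity with $\tO(m^{2/3})$ amortized update time. Jin and Xu~\cite{JX} proved a matching lower bound for combinatorial algorithms. Worst-case bounds have lagged behind: Duan~\cite{Duan} obtained $\tO(m^{4/5})$, and Duan and Zhang~\cite{DZ} obtained $\tO(m^{3/4})$ with a Monte Carlo algorithm.

For DFS forests the gap is wider. Baswana, Chaudhury, Choudhary and Khan~\cite{BCCK} gave the first nontrivial fully dynamic algorithm. The best published update time is $O(\sqrt{mn\log n})$, due to Baswana, Gupta and Tulsyan~\cite{BGT}. For graphs with $m=O(n)$ we know of no earlier algorithm with $o(m)$ time per update and query, even for edge updates alone.

\subsection{Our Results}

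We obtain the exponent $2/3$ in the worst case for both problems. The first result concerns connectivity.

\begin{restatable}{theorem}{conntheorem}\label{thm:conn}
Fix $\alpha\in[0,1/3]$. There is a data structure for connectivity in the dynamic subgraph model with worst-case query time $\tO(m^{\alpha})$. Its worst-case update time, space and preprocessing time are either
\begin{enumerate}
\item $\hO(m^{1-\alpha})$, $\hO(m)$ and $\hO(m^{1+\alpha})$, deterministically, or
\item $\tO(m^{1-\alpha})$, $\tO(m)$ and $\tO(m^{1+\alpha})$, with answers that are correct w.h.p.\ against an adaptive adversary.
\end{enumerate}
\end{restatable}

Table~\ref{tab:results} compares the case $\alpha=1/3$ with earlier work. The second result takes up most of the paper.

\begin{restatable}{theorem}{dfstheorem}\label{thm:dfs}
There is a data structure that implicitly maintains a DFS forest in the dynamic subgraph model. It reports the parent of a vertex, its depth, its ancestor at a given depth, and the lowest common ancestor of two vertices. Each update may also name a vertex that is on and must be a root. Every update and query takes $\hO(m^{2/3})$ worst-case time. The space and preprocessing time are $\hO(m^{4/3})$. The answers are correct w.h.p.\ against an adaptive adversary.
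\end{restatable}

All queries between two updates refer to one and the same forest. Since $\sqrt{mn}=\Omega(m^{3/4})$ in simple graphs, the update time is polynomially smaller than that of~\cite{BGT} at every density. It is sublinear even in $n$ when $m\le n^{3/2-\epsilon}$.

The price is that queries no longer take constant time. Some restriction on access to the forest is necessary. Baswana et al.~\cite{BCCK} show that an explicit forest may need $\Omega(n)$ changes after one edge update. Their conditional lower bound for vertex updates uses the ability to count the trees of the forest, which is not among our queries.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|l|}
\hline
Problem & Algorithm & Update & Query & Type\\ \hline\hline
Connectivity & Chan et al.~\cite{CPR} & $\tO(m^{2/3})$ & $\tO(m^{1/3})$ & det., amortized\\
 & Duan~\cite{Duan} & $\tO(m^{4/5})$ & $\tO(m^{1/5})$ & det., worst case\\
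 & Duan and Zhang~\cite{DZ} & $\tO(m^{3/4})$ & $\tO(m^{1/4})$ & rand., worst case\\
 & \textbf{Theorem~\ref{thm:conn}} & $\hO(m^{2/3})$ & $\tO(m^{1/3})$ & det., worst case\\ \hline
DFS forest & Baswana et al.~\cite{BCCK,BGT} & $\tO(\sqrt{mn})$ & $O(1)$ & det., worst case\\
 & \textbf{Theorem~\ref{thm:dfs}} & $\hO(m^{2/3})$ & $\hO(m^{2/3})$ & rand., worst case\\ \hline
\end{tabular}
\caption{Time bounds under vertex updates.}\label{tab:results}
\end{table}

Jin and Xu~\cite{JX} prove the following under the combinatorial $4$-clique hypothesis. For every $\epsilon>0$, no combinatorial algorithm for subgraph connectivity has polynomial preprocessing time, $O(m^{2/3-\epsilon})$ update time and $O(m^{1-\epsilon})$ query time. Our algorithms use no fast matrix multiplication, and comparing roots in a DFS forest decides connectivity. In this sense the update exponent $2/3$ is optimal in both theorems. We make no such claim for DFS under edge updates alone.

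Our DFS queries resemble an approach of Henzinger, Kosinas, M\"unk and R\"acke~\cite{HKMR}. They do not maintain their sparsifier. They keep a spanning forest structure and a user-controlled \emph{cutset} structure, and on request they rerun a static algorithm through these, in time close to the size of a contraction of the graph. We contract \emph{paths}, because deleting a vertex breaks a path into only two pieces. A spanning forest structure on top of this contraction gives Theorem~\ref{thm:conn}. For Theorem~\ref{thm:dfs} we build a cutset structure whose user may delete entire paths. A query reruns a DFS through it, following only the branch that leads to the queried vertex.

\subsection{Related Work}

Chan~\cite{Chan} gave the first sublinear bounds for subgraph connectivity in general graphs and related the problem to geometric connectivity. Replacing a small component by a clique on its neighbors is due to~\cite{CPR}. Duan~\cite{Duan} reduced the space of their amortized structure to linear. Range searching over intervals of a tree order, and graph sketches~\cite{AGM,KKM}, are used for vertex failures by Duan and Pettie~\cite{DP}. For recent worst-case results under edge updates, see~\cite{KK,MPY}.

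Our DFS procedure builds on three known techniques. Path halving comes from Aggarwal and Anderson~\cite{AA} and is used dynamically in~\cite{BCCK,BGT}. Treating the heavy paths of a DFS tree as supervertices appears in~\cite{BGT}. The closest to our work is Khan's parallel rerooting algorithm~\cite{Khan}. Lemma~\ref{lem:cross} adapts his heavy subtree traversals. He allows one unvisited path per component, whereas we need arbitrarily many, at a cost linear in their number. Finally, rebuilding on several time scales is a standard way to turn batch algorithms into dynamic ones; see, for example,~\cite{JS}. For insertions only, an explicit DFS tree can be maintained in $O(n)$ worst-case time~\cite{CDWZZ}.

\section{Preliminaries}\label{sec:prelim}

All graphs are undirected, and $\oplus$ denotes symmetric difference. In a rooted tree $T$, we write $T(v)$ for the subtree of $v$ and $T[u,v]$ for the tree path from $u$ to $v$. By a \emph{subtree} we always mean a set $T(v)$. The \emph{root path} of $v$ leads from the root to $v$.

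A rooted spanning tree is a \emph{DFS tree} if every edge of the graph joins an ancestor to a descendant. A DFS forest has one such tree per component. In a DFS tree, disjoint subtrees are non-adjacent. Moreover, $T(v)$ is the component of $v$ after the proper ancestors of $v$ are deleted.

\medskip\noindent\textbf{Spanning forests and sketches.} We use two known results.

\begin{theorem}[\cite{CGLNPS,KKM}]\label{thm:dsf}
Connectivity in a graph of size $\tO(m)$ can be maintained under edge updates with worst-case query time $\tO(1)$. The worst-case update time is either $\hO(1)$ deterministically, or $\tO(1)$ with answers correct w.h.p.\ against an oblivious adversary.
\end{theorem}

By restarting such a structure in the background every $m$ updates, we may assume that it uses $\hO(m)$ or $\tO(m)$ space, respectively.

\begin{theorem}[\cite{AGM,KKM}]\label{thm:sketch}
Each edge $e$ of a multigraph of size $m^{O(1)}$ can be given an independent random label $\varphi(e)$ of $\tO(1)$ bits, in $\tO(1)$ time, such that the following holds. Fix, independently of the labels, a subgraph $H'$ and a partition of its vertices into $N$ connected parts. Suppose that the part of a vertex can be found in $\tO(1)$ time. Given, for every part, the XOR of the labels of the edges of $H'$ leaving it, we can group the parts into the components of $H'$ in $\tO(N)$ time, w.h.p.
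\end{theorem}

\noindent\textbf{Phases.} Let $\Delta=\lfloor m^\alpha\rfloor$, where $\alpha=1/3$ for Theorem~\ref{thm:dfs}. Then $\Delta^2\le m/\Delta$. A \emph{phase} is a sequence of $O(m/\Delta)$ updates to a graph $G$ of size $O(m)$. The graph has a vertex $\rho$ that is on and is adjacent to all others. Each update switches one vertex other than $\rho$. That vertex may have been created just before, together with at most three \emph{new} edges. Nothing is ever removed from $G$. We write $V_t$ for the set of vertices that are on after update $t$. The following routine reduction is proved in Appendix~\ref{sec:phases}.

\begin{lemma}\label{lem:phase}
It suffices to handle a single phase. For Theorem~\ref{thm:conn} we must answer connectivity queries in $G[V_t\setminus\{\rho\}]$. For Theorem~\ref{thm:dfs} we must give indexed access to the root paths of a DFS tree of $G[V_t]$ rooted at $\rho$, in which a named vertex is a child of $\rho$. If starting a phase takes time $P\ge m$, the reduction adds $O(P\Delta/m)$ to the worst-case update time.
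\end{lemma}

\noindent\textbf{Probabilistic guarantees.} An event holds w.h.p.\ if it fails with probability at most $m^{-c}$, for a constant $c$ of our choice. In both theorems, the correct answers are a deterministic function of the input and the updates. Up to the first error, the answers therefore reveal no random bits. Hence guarantees against an oblivious adversary extend to an adaptive one.

\section{Outline of Our Approach}\label{sec:outline}

\subsection{Updates: A Contraction into Paths}\label{sec:outline-updates}

At the start of a phase we compute a DFS tree $T_0$ of $G[V_0]$ rooted at $\rho$. The \emph{volume} $\vol(X)$ of a vertex set is the sum of its degrees at that time. A vertex $v\in V_0\setminus\{\rho\}$ is \emph{light} if $\vol(T_0(v))\le\Delta$. All other vertices are \emph{core} vertices, including those that are initially off or are created later.

We decompose $T_0$ into heavy paths~\cite{ST}, always continuing to a child whose subtree has the largest volume. Every root path meets $O(\log m)$ heavy paths. The \emph{base order} lists the heavy paths one after another, then the vertices that are initially off, and then the new vertices as they arrive. All ties in this paper are broken by the base order.

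The contraction consists of three kinds of objects.

\begin{itemize}
\item \emph{Clusters.} Some light vertices are \emph{hidden}; initially all are. The hidden set only shrinks and is closed under descendants in $T_0$. A cluster is a maximal hidden subtree. It has volume at most $\Delta$.
\item \emph{Blocks.} A block is a single non-hidden vertex, or a non-hidden subpath of a heavy path that has volume at most $\Delta$. It is entirely core or entirely light. The blocks are disjoint. They cover all non-hidden vertices, except for some vertices of degree at most $\Delta$ that have been off throughout the phase.
\item \emph{The multigraph $H$.} Its vertices are the non-hidden ones, and it contains all edges of $G$ between them. In addition, it has an edge $yz$ for every cluster $K$ and every two distinct neighbors $y,z$ of $K$.
\end{itemize}

The operation $\isolate(v)$ turns $v$ into a block of its own. We call it before $v$ is switched or receives a new edge, and every new vertex starts as its own block. Thus hidden vertices are always on and have no new edges. Every block is entirely on or entirely off.

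\paragraph*{A Cutset Structure for Paths.}
A DFS removes long paths from the unvisited graph, so we need short names for paths. An \emph{interval} is a single vertex, a subpath of a heavy path of $T_0$, or a contiguous part of a stored sequence. It may be read in either direction. A \emph{stored sequence} consists of distinct vertices. The user creates it empty and appends intervals to it, called its \emph{entries}. An entry may refer only to a sequence that was created earlier. A sequence may be discarded once nothing refers to it.

A \emph{list} is a concatenation of disjoint intervals. A \emph{region} is a set $V_0\oplus X_1\oplus\dots\oplus X_p$, where the $X_i$ are intervals. For a region $W$ and a list $A$, let $R(W,A)$ be the union of the components of $G[W]$ that contain a vertex of $A$. For a connected set $C$, let $M(C)$ be the set of its core vertices if there are any, and let $M(C)=C$ otherwise.

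Besides managing sequences and converting between vertices and their positions in lists, the structure supports three queries.

\begin{itemize}
\item $\cutedge(W,A,X)$, for a list $X$ disjoint from $W$. Returns the last vertex $z$ of $X$ with a neighbor in $R(W,A)$, if there is one, and the first such neighbor of $z$ in the base order.
\item $\member(W,A,X)$. Returns the last vertex of the list $X$ that lies in $R(W,A)$, if there is one.
\item $\mass(W,v,W',v')$. For $C=R(W,v)$, returns $|M(C)|$, $|M(C)\cap R(W',v')|$, and a uniformly random element of $M(C)$.
\end{itemize}

None of these answers depends on the current blocks or clusters.

\subsection{Queries: Rerunning the Search Along One Branch}\label{sec:outline-queries}

Suppose that we can compute root paths in a DFS tree $T$ of an earlier graph, and that $k$ vertices have been switched since. We obtain a DFS tree $T'$ of the new graph in three parts.

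\medskip\noindent\textbf{Part 1.} The switched vertices and their ancestors give $O(k)$ \emph{target paths}. The rest of $T$ consists of undamaged subtrees. We run a DFS until it has visited all targets. Whenever it enters a target path, it consumes at least half of it. The difficulty is to get through an undamaged subtree without creating new targets. We show that $O(\log m)$ paths of $T$ suffice for this. The resulting top of $T'$ consists of $\tO(k)$ paths, and we store it.

\medskip\noindent\textbf{Part 2.} The rest of $T'$ is never stored. Each remaining component consists of at most two paths of $T$ and some undamaged subtrees. A query repeats the same procedure inside the component of the queried vertex, now with at most three targets. One target is chosen so that the components shrink by half. After $O(\log m)$ rounds the vertex is reached.

\medskip\noindent\textbf{Part 3.} Access to $T'$ costs a polylogarithmic factor more than access to $T$. We can therefore stack $\sqrt{\log m}$ such trees and rebuild them at geometrically spaced rates. Each update or query then makes $\hO(1)$ calls to the cutset structure, and each call takes $\hO(m^{2/3})$ time.

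\section{Analysis}\label{sec:analysis}

Proposition~\ref{prop:contraction} maintains the contraction and leads directly to Theorem~\ref{thm:conn}. Proposition~\ref{prop:cutset} implements the cutset structure, and Proposition~\ref{prop:derive} derives a DFS tree from an older one. These two give Theorem~\ref{thm:dfs}. Throughout, we work within one phase.

\subsection{Maintaining the Contraction}

\begin{proposition}\label{prop:contraction}
The contraction has the following properties.
\begin{enumerate}
\item The initial clusters and $O(m/\Delta)$ initial blocks can be computed in $\tO(m)$ time. The edges of $H$ can be enumerated in $O(m\Delta)$ time.
\item A call $\isolate(v)$ takes $\tO(\Delta^2)$ time. It changes $O(\Delta^2)$ edges of $H$ and creates $O(\log m)$ blocks. These blocks have volume at most $\Delta$ and are not incident to new edges.
\item Let $W$ consist of all hidden vertices and some blocks. Two non-hidden vertices of $W$ are connected in $G[W]$ if and only if they are connected in $H[W]$.
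\end{enumerate}
\end{proposition}

\begin{proof}
The core vertices of $T_0$ form a tree containing $\rho$. Unless $\rho$ is its only vertex, its leaves have disjoint subtrees in $T_0$ of volume more than $\Delta$. So it has $O(m/\Delta)$ leaves. If a vertex has a core child, then its heavy child is core. Hence the core part of every heavy path ends at one of these leaves.

We cut these $O(m/\Delta)$ paths greedily into blocks. Two consecutive blocks have total volume more than $\Delta$, so there are $O(m/\Delta)$ blocks. We add a block for every vertex of degree more than $\Delta$ that is off. A cluster $K$ contributes at most $\vol(K)^2\le\Delta\vol(K)$ edges to $H$. This proves the first claim.

For the second claim, suppose first that $v$ is hidden in a cluster with root $r$. We unhide $T_0[r,v]$ and turn its $O(\log m)$ pieces on heavy paths into blocks. The rest of the cluster falls into clusters of total volume at most $\Delta$. Thus $O(\Delta^2)$ edges of $H$ change. If $v$ is neither hidden nor in a block, we create the block $\{v\}$. Finally, if the block of $v$ has more than one vertex, we split it before and after $v$. A vertex with a new edge is already a block of its own, so it is in none of the created blocks.

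For the third claim, note that clusters are connected. They are pairwise non-adjacent, because they are disjoint subtrees of $T_0$ and have no new edges. So every maximal hidden stretch of a path lies in one cluster and can be replaced by an edge of $H$. Conversely, every edge of $H[W]$ expands to a path in $G[W]$.
\end{proof}

\subsection{Subgraph Connectivity}

\conntheorem*

\begin{proof}
We isolate $\rho$ and treat it as off. Call a vertex a \emph{hub} if its initial degree exceeds $m/\Delta$. There are $O(\Delta)$ hubs, and each is a block of its own. Every other vertex has degree $O(m/\Delta)$ throughout the phase. By Proposition~\ref{prop:contraction} there are always $\tO(m/\Delta)$ blocks.

We do not store $H$. We store, for every hub $x$ and every block $I\ne\{x\}$, the number $h(x,I)$ of edges of $H$ between them. This table has $\tO(m)$ entries. We apply Theorem~\ref{thm:dsf} to the graph $\Gamma$ with the following $\tO(m)$ edges:
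\begin{itemize}
\item every edge of $G$ between two non-hubs that are on;
\item an edge from the hub $x$ to the first vertex of the block $I$, if both are on and $h(x,I)>0$.
\end{itemize}

We claim that two non-hidden vertices that are on are connected in $\Gamma$ exactly when they are connected in the current subgraph. Every edge of $\Gamma$ joins vertices that are connected in that subgraph. For the converse, by Proposition~\ref{prop:contraction} it suffices to consider an edge $yz$ of $H$ with both ends on. If neither end is a hub, then the edge or cluster path that it represents has no hub, so it lies in $\Gamma$. If $y$ is a hub, then $\Gamma$ joins $y$ to the block of $z$. That block is a single vertex or a path of non-hubs, so it is connected in $\Gamma$. This proves the claim.

To answer a query, we replace each hidden query vertex by a neighbor of its cluster that is on. If there is no such neighbor, the cluster is an entire component and the answer is immediate. Otherwise we ask $\Gamma$. This takes $\tO(\Delta)$ time.

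An update makes $O(1)$ calls to $\isolate$. Each of the $O(\Delta^2)$ changes to $H$ affects $O(1)$ table entries and edges of $\Gamma$. A block created by $\isolate$ has at most $\Delta$ incident edges in $G$, and each adjacent cluster has at most $\Delta$ neighbors. So we can compute its table entries in $\tO(\Delta^2)$ time. Creating or removing a block changes $O(\Delta)$ edges of $\Gamma$. The same bounds cover a new vertex and its edges. Finally, switching a non-hub changes $O(m/\Delta+\Delta)$ edges of $\Gamma$, and switching a hub changes $O(1)$ edges per block.

In total, an update takes $\tO(\Delta^2+m/\Delta)=\tO(m/\Delta)$ time and as many updates to $\Gamma$. Starting a phase takes $\tO(m\Delta)$ time and $\tO(m)$ insertions into $\Gamma$. Lemma~\ref{lem:phase} and the two cases of Theorem~\ref{thm:dsf} complete the proof.
\end{proof}

\subsection{Building the Cutset Structure}

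From now on $\Delta=\lfloor m^{1/3}\rfloor$.

\begin{proposition}\label{prop:cutset}
Suppose that $O(\sqrt{\log m})$ sequences are stored at any time, and that $\hO(m^{2/3})$ intervals are passed to the cutset structure during the phase. Then the structure can be initialized in $\tO(m^{4/3})$ time. A call with $p\ge1$ intervals in its arguments takes $p\cdot\hO(m^{2/3})$ worst-case time and is correct w.h.p. Converting between a vertex and a position takes only $p\cdot\hO(1)$ time.
\end{proposition}

\begin{proof}
Let $s=O(\sqrt{\log m})$ bound the number of stored sequences. Every query and every append begins by isolating both ends of each interval in its arguments. Afterwards the interval is a union of blocks, each contiguous in it. For a subpath of a heavy path this holds because isolating its lower end unhides all of it. For a part of a stored sequence it follows by induction from the same property of the entries. Later splits preserve the property.

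In particular, every region in a query consists of all hidden vertices and some blocks. The binary search below isolates $O(\log m)$ further vertices per call. So the numbers of blocks and of entries are both $\hO(m^{2/3})$.

\emph{Positions.} For each sequence we keep the starting positions of its entries. We also keep its entries sorted by their location in the order or sequence to which they refer. To find the vertex at a given position, we follow at most $s$ references. To find the positions of a given vertex, we go through the sequences in order of creation and make $O(s^2)$ predecessor searches. Thus we can test in $\hO(1)$ time whether a block lies in an interval, and where.

\emph{Sketches.} We store $H$ with the labels of Theorem~\ref{thm:sketch}. For vertex sets $I$ and $X$, let
\[
\Phi(I,X)=\bigoplus_{y\in I}\ \bigoplus_{z\in X}\ \bigoplus_{e\in E(H)\text{ joining }y,z}\varphi(e),
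\]
where $\bigoplus$ is the bitwise XOR. This is additive in $X$ under symmetric difference. If $I\subseteq W$, the edges inside $I$ cancel. Then $\Phi(I,W)$ is the XOR of the labels of the edges of $H[W]$ leaving $I$.

We keep both orientations of every edge of $H$ in a two-dimensional range tree indexed by the base order. It yields $\Phi(I,X)$ in $\tO(1)$ time whenever $I$ and $X$ are contiguous in that order. This covers $X=V_0$, since $H$ has no edges at hidden vertices.

For every block $I$ and every stored sequence, we also keep the values $\Phi(I,X)$ of its entries $X$ in a balanced tree with subtree XORs. An interval of the sequence is a run of whole entries plus at most two intervals of earlier sequences or of the base order. Hence we get $\Phi(I,X)$ for any interval $X$ in time $2^s\cdot\tO(1)=\hO(1)$.

These trees are maintained as follows.
\begin{itemize}
\item When an entry is appended, we compute one value for every block.
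\item When an edge $yz$ of $H$ changes, we update the range tree. In every sequence that contains $z$, we update one value for the block of $y$, if that block exists. We do the same with $y$ and $z$ exchanged. This takes $\hO(1)$ time.
\item When a block is created, we build its trees, going through the sequences in order of creation. This takes $\hO(1)$ time per entry.
\end{itemize}
By Proposition~\ref{prop:contraction}, an append, a call to $\isolate$, and the creation of a vertex each take $\hO(m^{2/3})$ time.

\emph{Components.} Given a region $W$, we compute $\Phi(I,W)$ for all blocks $I\subseteq W$ and apply Theorem~\ref{thm:sketch}. By Proposition~\ref{prop:contraction}, this identifies the blocks in $R(W,A)$. That answers $\member$. A cluster lies in $R(W,A)$ if and only if it has a neighbor in one of these blocks, because the vertices of $A$ are not hidden.

\emph{Cut edges.} A suffix $X'$ of $X$ has a neighbor in $R(W,A)$ if and only if $G[W\oplus X']$ contains a path from $A\cap W$ to $X'$. So a binary search with $O(\log m)$ component computations finds $z$.

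To find the first neighbor of $z$, we give every oriented edge $(z,y)$ of $H$ a key. The key is $y$ for an edge of $G$. For an edge that comes from a cluster $K$, it is the first neighbor of $z$ in $K$. By the previous paragraph, the required neighbor is the least key of an edge from $z$ to a block of $R(W,A)$. We keep the edges at each vertex sorted by their other end, with range minima of the keys. One search per block then suffices.

\emph{Mass.} If $C$ contains a core vertex, then $M(C)$ is a union of blocks. We count and sample using the block lengths. Otherwise $C$ is a connected set of light vertices. Every new edge has a core end, so $C$ lies in one initial cluster. We test each of the at most $\Delta$ vertices of that cluster for membership in $C$ and in $R(W',v')$. This takes $\tO(\Delta^2)$ time.

For correctness, consider an execution in which all components are computed without error. Its calls, blocks and multigraphs are independent of the labels. A union bound over the applications of Theorem~\ref{thm:sketch} shows that the real execution agrees with it w.h.p.
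\end{proof}

\subsection{Visiting the Target Paths}\label{sec:absorb}

Let $T$ be a DFS tree of $G[V']$. We grow a tree $F$ that will become a DFS tree of $G[V'']$. Both are rooted at $\rho$. Let $U=V''\setminus V(F)$ be the set of unvisited vertices, and let $X$ list the vertices of $F$ in the order in which they were added. We also keep a set of \emph{marked} vertices and a set $A\subseteq U$ of marked \emph{targets}, partitioned into paths of $G$. A component of $G[U]$ is \emph{live} if it meets $A$. We maintain three invariants.

\begin{enumerate}
\item[(I1)] For every component of $G[U]$, its neighbors in $F$ lie on one root path of $F$.
\item[(I2)] All vertices of $F$ and of $V'\oplus V''$ are marked. The marked vertices of $V'$ are closed under ancestors in $T$.
\item[(I3)] Every marked vertex in a live component is a target.
\end{enumerate}

A maximal unmarked subtree of $T$ is called \emph{intact}. Intact subtrees are contained in $U$, connected, and pairwise non-adjacent. By (I3), the live components consist of $A$ and the intact subtrees adjacent to $A$.

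\begin{algorithm}[t]
\caption{\textsf{Extend $F$ until all targets are visited}}\label{alg:absorb}
\DontPrintSemicolon
\While{$A\ne\emptyset$}{
  $(z,x)\leftarrow\cutedge(U,A,X)$\;
  \eIf{$x\in A$}{
    let $Q$ lead from $x$ to the farther end of its target path\;
  }{
    let $Q$ be the path of Lemma~\ref{lem:cross}; mark $Q$ and its ancestors in $T$\;
  }
  attach $Q$ to $F$ below $z$, append it to $X$, and remove it from $U$ and $A$\;
}
\end{algorithm}

Algorithm~\ref{alg:absorb} extends $F$. We call $x$ the \emph{entry vertex} of a step. Every step preserves (I1). Indeed, $z$ is the last visited neighbor of the component $C$ of $x$, so it is the deepest one. The neighbors of $C$ and the path $Q$ therefore lie on one root path. For the same reason, every edge from $Q$ to a visited vertex joins an ancestor to a descendant. So $F$ is a DFS tree once $U$ is empty.

We measure progress as follows. Let $N=O(m)$ be at least twice the number of vertices of $G$ throughout the phase. For a connected set $C$, put $\rank(C)=N\,|M(C)|$ if $C$ has a core vertex, and $\rank(C)=|C|$ otherwise. If a connected subset of $C$ contains at most half of $M(C)$, then its rank is at most $\rank(C)/2$.

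For connected $C\subseteq V'$, the vertices $v$ with $|T(v)\cap M(C)|>|M(C)|/2$ form a root path of $T$. We call its last vertex the \emph{centroid} of $C$. A subtree that avoids the centroid contains at most half of $M(C)$.

When a step marks ancestors of $Q$, some newly marked vertices may stay unvisited. We call them \emph{leftovers}. The next lemma keeps leftovers out of the live components while still making progress.

\begin{lemma}\label{lem:cross}
Suppose that (I1)--(I3) hold and that the entry vertex $x$ lies in an intact subtree $\tau$. Then $G[\tau]$ has a path $Q$ that starts at $x$, consists of at most three paths of $T$, and has the following properties after the step.
\begin{enumerate}
\item[(a)] The leftovers form at most two paths of $T$. Every component of $G[U]$ that contains one of them lies inside $\tau$.
\item[(b)] The next entry vertex lies in $A$, or in an intact subtree of rank at most $\rank(\tau)/2$.
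\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the root of $\tau$ and $c$ its centroid. Let $Y\ne\emptyset$ be the set of vertices of $\tau$ with a neighbor in $A$. Call a subtree of $\tau$ \emph{live} if it meets $Y$. By (I3), every edge of $G[U]$ that leaves $\tau$ goes from $Y$ to $A$.

For a candidate path $Q$, call a vertex of $Q$ or a leftover a \emph{contact} if it is in $Y$, or is adjacent to a live subtree of $\tau$ that is intact after the step. We use two criteria.

First, (a) holds if the leftovers form at most two paths and none of them is a contact. In that case their components consist of leftovers and of intact subtrees that avoid $Y$.

Second, suppose that no leftover is a contact. Then $Q$ has a contact, because $\tau$ is connected and meets $Y$. The next step starts from the last contact on $Q$, and it enters $A$ or an intact subtree inside $\tau$. So (b) holds unless that subtree contains $c$.

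Let $a$ be the lowest common ancestor of $x$ and $c$. The \emph{stem} is the possibly empty path of proper ancestors of $a$ in $\tau$. The \emph{frame} is $T[r,c]\cup T[x,a]$. The \emph{twigs} are the maximal subtrees of $\tau$ that avoid the frame. For $v$ on $T[r,c]$, let $\tau_v$ be the subtree of the child of $v$ towards $c$, with $\tau_c=\emptyset$. A stem vertex is \emph{anchored} if it is in $Y$ or is adjacent to a live twig.

\medskip\noindent\emph{Case 1: no stem vertex is anchored.} Take $Q=T[x,c]$. The leftovers form the stem, and the intact subtrees inside $\tau$ are the twigs. No leftover is a contact, and $c$ is marked. So (a) and (b) hold.

From now on, let $d$ be the highest anchored vertex.

\medskip\noindent\emph{Case 2: $\tau_a$ has no edge to $T[r,d]$.} Take $Q=T[x,r]$. There are no leftovers. The vertex $d$ is in $Y$ or is adjacent to a live twig. That twig lies outside $\tau_a$ and is intact after the step. So $d$ is a contact, and the last contact lies on $T[r,d]$. The next entry vertex is therefore not in $\tau_a$. No other intact subtree can contain $c$.

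\medskip
In the remaining cases, let $b$ be the deepest vertex of $T[a,c]$ such that $T(b)$ has an edge to $T[r,d]$. Then $b\ne a$, and
\begin{equation}\label{eq:noedge}
\tau_b\text{ has no edge to }T[r,d].
\end{equation}
Let $ut$ be an edge with $u\in T(b)$ and $t\in T[r,d]$. By~\eqref{eq:noedge}, either $u=b$, or $u$ lies in a twig $\sigma$ whose root is a child of $b$. In the latter case, the \emph{tail} is the tree path from the root of $\sigma$ to $u$. If $u=b$, then $\sigma$ and the tail are empty.

Let $Q'$ follow $T[x,u]$, take the edge $ut$, and then descend the stem from $t$ to the parent of $a$. Its leftovers form the part $S_1$ of the stem strictly above $t$. The intact subtrees that $Q'$ leaves inside $\tau$ are
\begin{itemize}
\item the subtree $\tau_b$, if it is nonempty;
\item the twigs outside $\tau_b$ other than $\sigma$;
\item the maximal subtrees of $\sigma$ that avoid the tail.
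\end{itemize}
Call the last two kinds \emph{side trees}. Every live side tree lies in a live twig, and $S_1$ is strictly above $d$. Together with~\eqref{eq:noedge}, this shows that $S_1$ avoids $Y$ and has no edge to $\tau_b$ or to a live side tree.

We record two facts about $Q'$. If $\sigma$ is live, then the tail has a contact, namely a vertex of $Y$ or the parent of a live side tree. If $\sigma$ is not live, then $d$ is a contact: it is in $Y$ or is adjacent to a live twig, and that twig differs from $\sigma$ and lies outside $\tau_b$ by~\eqref{eq:noedge}. Either way, $Q'$ has a contact after $b$.

\medskip\noindent\emph{Case 3: the entry vertex that would follow $Q'$ is not in $\tau_b$.} Take $Q=Q'$. Both criteria are met.

\medskip\noindent\emph{Case 4: the entry vertex that would follow $Q'$ is some $u'\in\tau_b$.} Let $t'$ be the last contact on $Q'$, so that $t'u'$ is an edge. Then $t'$ is an ancestor of $u'$ and comes after $b$ on $Q'$. Hence it lies on the stem. By~\eqref{eq:noedge} it is strictly below $d$.

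Let $S_2$ be the part of the stem strictly below $t'$. Its vertices come after the last contact on $Q'$, and $\tau_b$ is live. So $S_2$ also avoids $Y$ and has no edge to $\tau_b$ or to a live side tree.

Let $Q$ follow $T[x,u']$, take the edge $u't'$, and ascend the stem from $t'$ to $t$. If $\sigma$ is live, $Q$ then takes the edge $tu$ and ascends the tail. These three parts are disjoint. The leftovers are $S_1\cup S_2$. Every live intact subtree that $Q$ leaves inside $\tau$ lies in $\tau_b$ or is a live side tree. So no leftover is a contact, and (a) holds.

If $\sigma$ is live, the tail has a contact as before, so the last contact of $Q$ lies on the tail. Otherwise $d$ is still a contact, so the last contact lies on $T[t,d]$. Neither the tail nor $T[t,d]$ has an edge to $\tau_b$. Since $c\in\tau_b$, property (b) follows.
\end{proof}

\begin{lemma}\label{lem:absorb}
Suppose that (I1)--(I3) hold with $k$ target paths. Then Algorithm~\ref{alg:absorb} preserves them, changes only live components, and stops after $O(k\log^2m)$ steps.

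Let $C$ be a final component of $G[U]$ inside an initially live component. Then $C$ lies in an initially intact subtree. Its marked vertices form at most two leftover paths, which come from a single step.
\end{lemma}

\begin{proof}
We have seen that (I1) is preserved, and (I2) is immediate. Components only split, and by Lemma~\ref{lem:cross}(a) no leftover is in a live component. This gives (I3).

A step with $x\in A$ leaves a single subpath of its target path, with at most half of the vertices. So there are $O(k\log m)$ such steps. By Lemma~\ref{lem:cross}(b), only $O(\log m)$ steps of the other kind can occur in a row.

At the end, all marked vertices of $C$ are leftovers. A component that contains a leftover is not live, so it never changes after the step that created it. It lies in the subtree $\tau$ of that step and contains no older marked vertex. A component without marked vertices is a single intact subtree.
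\end{proof}

\subsection{Deriving a DFS Tree from an Older One}

The \emph{work} of a procedure is the number of intervals that it passes to the cutset structure, plus its running time outside that structure. A DFS tree $T$ of $G[V']$ has \emph{access cost} $\kappa\ge\log m$ if $V'$ is given as a region with at most $\kappa$ intervals, and the root path of any vertex can be computed as a list with work at most $\kappa$, w.h.p.

\begin{proposition}\label{prop:derive}
Let $T$ be a DFS tree of $G[V']$ with access cost $\kappa$, and let $V'\oplus V''$ be a given set of at most $k$ vertices. With five new stored sequences and $(k+1)\kappa\log^{O(1)}m$ work, we can w.h.p.\ obtain a DFS tree $T'$ of $G[V'']$ with access cost $\kappa\log^{O(1)}m$. One child of $\rho$ may be prescribed. The tree $T'$ does not depend on random choices or on the current blocks.
\end{proposition}

\begin{proof}
We first define $T'$ and then implement it.

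\emph{The top of $T'$.} Start with $F$ consisting of $\rho$ and the prescribed child, if any. Mark $V(F)\cup(V'\oplus V'')$ and all ancestors of these vertices in $T$. Let $A$ consist of all marked vertices of $U$. The union of $k+2$ root paths splits into at most $k+2$ disjoint paths. We cut these at the vertices outside $U$, and add the vertices of $U\setminus V'$ as single paths. This gives $O(k+1)$ target paths, and (I1)--(I3) hold. We run Algorithm~\ref{alg:absorb}.

\emph{The rest of $T'$.} By Lemma~\ref{lem:absorb}, every remaining component $C$ lies in $V'$, and its marked vertices form at most two paths. This includes the components that were never live, which are intact subtrees.

We \emph{refine} $C$ as follows. Its marked paths become targets. Let $c$ be the centroid of $C$. If $c$ is an unmarked vertex of $C$, we mark the unmarked part of its root path, which lies in $C$, and make it a further target. There is at least one target, since a component without marked vertices is a subtree and contains its centroid. Now $C$ is the only live component, and (I1)--(I3) hold. We run Algorithm~\ref{alg:absorb}, and then refine each component that remains of $C$.

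When this run starts, no intact subtree in $C$ contains $c$. By Lemma~\ref{lem:absorb}, every remaining component therefore has rank at most $\rank(C)/2$. So the recursion has depth $O(\log m)$, and it ends with a DFS tree $T'$.

The first step in $C$ starts at the deepest neighbor of $C$. Since $C$ is connected, all later steps of the run start at vertices of $C$. Thus the refinement of $C$ does not depend on whether other components have been refined.

\emph{Implementing a step.} The set $U=V''\oplus X$ is a region. The current set $A$ is the unvisited part of the initial list of targets, so we pass that list in its place. We keep the ends of the current target paths in a search tree, by their positions in this list. A vertex is marked if it occurs in the list of initially marked vertices, or in a list of targets, visited vertices or leftovers of the current run or an enclosing one.

Deleting the proper ancestors of $v$ from $V'$ gives a region $W_v$ with $T(v)=R(W_v,v)$. To find the centroid $c$ of a set $C=R(W,v)$, we sample $O(\log m)$ vertices of $M(C)$. On the root path of each sample, a binary search with $\mass$ finds the deepest vertex whose subtree contains more than half of $M(C)$. Each sample lies in $T(c)$ with probability above $1/2$. So the deepest result is $c$ w.h.p.

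The other objects in Lemma~\ref{lem:cross} are found as follows.
\begin{itemize}
\item The root $r$ is the first unmarked vertex on the root path of $x$. The vertex $a$ is the last common vertex of two root paths. Both are found by binary search.
\item Let $W$ be $U$ without the frame. A stem vertex is anchored exactly if it has a neighbor in $R(W,A)$. So $\cutedge$ on the reversed stem gives $d$. The twig $\sigma$ is live exactly if $u\in R(W,A)$.
\item The query $\cutedge(W_v,v,T[r,d])$ tests whether $T(v)$ has an edge to $T[r,d]$. A binary search along $T[a,c]$ recognizes Case~2 or gives $b$. The query for $v=b$ fixes the edge $ut$.
\item The query $\cutedge(U\oplus Q',A,Q')$ gives the entry vertex that would follow $Q'$, together with $t'$. The root path of that vertex distinguishes Cases~3 and~4.
\end{itemize}
Hence a step computes $O(\log m)$ root paths of $T$ and makes $O(\log^2m)$ further calls. The path $Q$ and the leftovers have $O(\kappa)$ intervals. Randomness is used only to find uniquely defined centroids, so $T'$ is determined as claimed.

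\emph{Storing the top.} We use one stored sequence for $V'\oplus V''$, so that $V''$ needs just one more interval than $V'$. A second one holds the initially marked vertices and serves as the list of targets. For each relevant root path, we append the suffix that is not yet present, found by binary search. We then append $V''\setminus V'$. The third and fourth sequences hold $X$ and the leftovers, and we record the positions at which each step wrote to them. Thus every argument in the first run has $O(\kappa)$ intervals, regardless of $k$. By Lemma~\ref{lem:absorb}, the run takes $(k+1)\kappa\log^{O(1)}m$ work.

Afterwards, we cut each attached path after every vertex from which another path hangs. The pieces are intervals of $X$ and form a tree with $O((k+1)\log^2m)$ nodes. We decompose this tree into heavy paths and append the pieces in that order to the fifth sequence. Every root path in the top of $T'$ now consists of $O(\log m)$ intervals.

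\emph{Computing a root path of $T'$.} Let $v$ be the given vertex. While $v$ is unvisited, we perform the run that refines $C=R(U,v)$, and we ignore all other components. To find the marked paths of $C$, we call $\member$ on the leftovers of the preceding run. This identifies the relevant step, whose two leftover paths we then test individually.

These runs store no sequences. They keep their lists explicitly. There are $O(\log m)$ runs with $O(\log^2m)$ steps each, so every list and region has $O(\kappa\log^3m)$ intervals. The root path of $v$ is a root path of the top, followed by prefixes of paths attached in these runs. The total work is $\kappa\log^{O(1)}m$.
\end{proof}

\subsection{Fully Dynamic Depth-First Search}

\dfstheorem*

\begin{proof}
Put $L=\lceil\sqrt{\log m}\,\rceil$, $\beta=\lceil m^{2/(3L)}\rceil$ and $q_\ell=\beta^{L-\ell}$. Then $2\le\beta=m^{o(1)}$, $q_0\ge m^{2/3}$ and $q_L=1$.

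For $1\le\ell\le L$ and every multiple $t$ of $q_\ell$, we build a DFS tree $T_{\ell,t}$ of $G[V_t]$ by Proposition~\ref{prop:derive}. For $\ell=1$ we derive it from $T_0$. For $\ell>1$ we derive it from $T_{\ell-1,t'}$, where $t'$ is the largest multiple of $q_{\ell-1}$ with $t'\le\max\{0,t-q_{\ell-1}\}$. Then $t-t'<2q_{\ell-1}$. In both cases the two vertex sets differ in $O(\beta q_\ell)$ vertices, which we read from a log of the updates.

The tree $T_0$ has access cost $O(\log m)$. Hence every tree has access cost $(\log m)^{O(L)}=m^{o(1)}$, and building $T_{\ell,t}$ takes $\hO(q_\ell)$ work.

The trees with $t=0$ are built when the phase starts. For $t>0$ we spread the work for $T_{\ell,t}$ over the updates $t,\dots,t+q_\ell-1$. By the choice of $t'$, the tree from which it is derived is already complete. The constructions share one cutset structure, and we interleave them only between calls. Each call has $\hO(1)$ intervals. Sharing is safe because neither $\isolate$ nor a later update changes the graph induced by a given region.

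Thus every update performs $\hO(1)$ work, and $T_{L,t}$ is complete at the end of update $t$. This is the current tree, and we prescribe the named child of $\rho$ when building it. A query computes $O(1)$ root paths of $T_{L,t}$ with $\hO(1)$ work. Afterwards we undo all its changes to the cutset structure, using a log of memory writes. So queries do not accumulate blocks.

It remains to check the assumptions of Proposition~\ref{prop:cutset}. A phase has $O(m^{2/3})$ updates, so it passes $\hO(m^{2/3})$ intervals. Every tree derived, directly or indirectly, from $T_{\ell,t}$ belongs to a time before
\[
t+2q_\ell+2q_{\ell+1}+\dots\le t+4q_\ell .
\]
We can therefore discard $T_{\ell,t}$ and everything derived from it by time $t+5q_\ell$. So $O(1)$ trees per level are kept, with $O(L)$ sequences in total.

By Proposition~\ref{prop:cutset}, every operation takes $\hO(m^{2/3})$ time. We abort any computation that exceeds its bound, which can happen only after an error. Starting a phase takes $\hO(m^{4/3})$ time. All its updates together take $\hO(m^{4/3})$ time as well, which bounds the space. The timetable is fixed, so the current tree is a deterministic function of the input and the updates. Lemma~\ref{lem:phase} completes the proof.
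\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Reporting Paths under Vertex Updates}

The DFS forest supplies a witness for every positive connectivity answer.

\begin{corollary}
With the update time and guarantees of Theorem~\ref{thm:dfs}, we can report a simple path between any two vertices that are connected in the current subgraph. This takes $\hO(m^{2/3}+\ell)$ worst-case time, where $\ell$ is the length of the reported path.
\end{corollary}

\begin{proof}
Compute the two root paths, and find their last common vertex by binary search. The tree path between the two vertices is read from lists with $\hO(1)$ intervals. By Proposition~\ref{prop:cutset}, this takes $\hO(1)$ time per vertex.
\end{proof}

\subsection{Connectivity of Boxes}

Chan~\cite{Chan} reduced connectivity of axis-parallel boxes to subgraph connectivity, and~\cite{CPR} obtained $\tO(n^{2/3})$ amortized update time for $n$ boxes. On an integer grid, his reduction and Theorem~\ref{thm:conn} give the same exponent in the worst case.

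\begin{corollary}
Fix $d$. Consider at most $n$ axis-parallel boxes in $d$ dimensions, with integer coordinates bounded by $n^{O(1)}$. Connectivity in their intersection graph can be maintained deterministically under insertions and deletions, with worst-case update time $\hO(n^{2/3})$ and query time $\tO(n^{1/3})$.
\end{corollary}

\begin{proof}
Split each coordinate range of a box into $O(\log n)$ dyadic ranges. For every $S\subseteq\{1,\dots,d\}$ and every tuple $(J_1,\dots,J_d)$ of dyadic ranges, define two groups of boxes. A box is in the first group if its lower endpoint in coordinate $i$ lies in $J_i$ for all $i\in S$, and $J_i$ is one of its dyadic ranges for all $i\notin S$. The second group is defined with $S$ and its complement exchanged.

Two ranges intersect exactly if one contains the lower endpoint of the other. Hence two boxes intersect exactly if they lie in opposite groups of some pair. Every box is in $O(\log^dn)$ groups.

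Create a vertex for every box, which is on. For every pair with a nonempty group, create a vertex adjacent to the boxes of both groups. This vertex is on when both groups are nonempty. The resulting graph has size $\tO(n)$ and gives the correct connectivity between boxes. Inserting or deleting a box causes $\tO(1)$ updates to it. Now apply Theorem~\ref{thm:conn} with $\alpha=1/3$.
\end{proof}

\appendix

\section{Reducing to a Single Phase}\label{sec:phases}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
To obtain $G$, subdivide every input edge by an \emph{edge vertex} that is on, and add $\rho$. Inserting an edge or an isolated vertex creates a vertex with at most three edges and switches it on. Deleting one switches the corresponding vertex off. Connectivity between original vertices is the same in $G[V_t\setminus\{\rho\}]$ as in the current subgraph of the input.

Let $T$ be a DFS tree of $G[V_t]$. Below $\rho$, its root paths alternate between original vertices and edge vertices. We define the parent of an original vertex $v$ as follows. If the grandparent of $v$ in $T$ is an original vertex, it is the parent. If $v$ and an earlier vertex $u$ in the base order are both children of the edge vertex of $uv$, then $u$ is the parent. In this second case the edge vertex is a child of $\rho$. In all other cases $v$ is a root.

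This forest uses only input edges, and it keeps all ancestor relations of $T$ between original vertices. Consider an input edge $uv$ with both ends on. Its edge vertex $e$ is comparable in $T$ with both ends. If $e$ is below one of them, then $u$ and $v$ are comparable. Otherwise $e$ is above both, and its children are among $u$ and $v$. If it has one child, then $u$ and $v$ are again comparable. If it has two, the second rule applies. So we have a DFS forest, and every original child of $\rho$ is a root.

The root path of $v$ in this forest consists of every other vertex of its root path in $T$, possibly preceded by one more vertex. A second root path of $T$ decides whether that vertex is present. Indexed access to these paths gives parents, depths and ancestors. A binary search gives lowest common ancestors.

Finally, let $q=\lceil m/(10\Delta)\rceil$, where $m$ is the current size. During $q$ updates we start a phase in the background, from a copy of the input whose updates are delayed. During the next $q$ updates, the new structure and the copy catch up by processing two updates at a time. The new structure then answers queries while its successor is prepared in the same way. Each structure processes $O(q)$ updates, during which the size changes by at most a constant factor. Only $O(1)$ structures exist at any time, and starting one costs $O(P/q)=O(P\Delta/m)$ per update.
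\end{proof}

\end{document}
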